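\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\RR}{\mathbb{R}}

\begin{document}
\title{Euclidean invariance of the lattice regularized $\phi_4^4$\\
from a single flow equation bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Borji and Kopper proved that rotation and translation invariance are restored, to all loop orders, in the continuum limit of massive $\phi^4$ theory on a four-dimensional lattice. We give a short self-contained proof of their results. The lattice spacing $a_0$ is treated as one more variable of the $n$-point functions. It is allowed to vanish, and the derivative with respect to it is included in the power counting. One induction then shows that the $n$-point functions are bounded and Lipschitz in $a_0$. At $a_0=0$ the recursion is $O(4)$ invariant, so the triangle inequality bounds the violation of rotation symmetry. The resulting bound holds for all momenta and contains no logarithm of $a_0$.
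\end{abstract}

\section{Introduction}

A space-time lattice regularizes a Euclidean field theory at the price of reducing the Euclidean group to a discrete subgroup. Renormalizing a lattice theory therefore involves two tasks. One has to show that the correlation functions converge when the spacing $a_0$ tends to zero, and that the limit has the symmetry which the lattice destroyed.

In perturbation theory, Reisz \cite{R1,R2} established the existence and universality of the continuum limit through a power counting theorem and a forest formula for lattice Feynman integrals. The flow equation method of Polchinski \cite{Pol}, made rigorous and simplified by Keller, Kopper and Salmhofer \cite{KKS} and reviewed in \cite{Mu}, replaces the analysis of graphs by inductive bounds on whole $n$-point functions. It was applied to lattice theories in \cite{PRR}, where the limit is taken in the integrated equations and rotation covariance is read off inductively from the limiting ones. Passing to the limit does not by itself tell how large the symmetry violation is at finite spacing.

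Borji and Kopper \cite{BK} bounded this violation for massive $\phi^4_4$ theory by $a_0$ times a polynomial in $\log a_0$, with explicit dependence on the flow scale and the momenta. They also proved convergence to translation invariant tempered distributions. Their proof uses three inductions: one for boundedness, one for convergence, and one for the difference between the theory and its rotated copy. Each contains an inner induction on the number of momentum derivatives. The third needs its own system of flow equations and estimates on differences of rotated propagators.

Here we obtain all three theorems of \cite{BK} from one induction. Just as a momentum derivative lowers the mass dimension by one, the derivative $\partial_{a_0}$ raises it by one. Since the first irrelevant terms have dimension six, the usual boundedness argument has room for this extra unit. We therefore include $\partial_{a_0}$ in the induction hypothesis and let $a_0$ range over a closed interval containing $0$. The extra work consists of two boundary terms, one from the Brillouin zone and one from the end of the flow. No difference of two theories enters the induction, and no rotated propagator is estimated. Writing the boundary conditions with a projection also removes the inner induction and the separate bound on the counterterms.

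The tools are known. The shape of the bounds, and the use of a cutoff derivative to prove convergence, come from \cite{Pol,KKS,Mu}. Integrating a local part over low scales and the remainder over high scales goes back to Gallavotti and Nicol\`o \cite{GN}, see also \cite{Hu}. Our projection is a simple case of the periodic subtraction operators of \cite{R2}. The symmetry of the limit is seen as in \cite{PRR}, and an integral equation which keeps its meaning without cutoff is also central in \cite{Du}. A comparison with an $O(4)$ invariant regularization is suggested in the concluding remarks of \cite{BK}. Our contribution is the reduction of boundedness, convergence and the quantitative symmetry bound to one estimate.

Section \ref{S2} defines the model and turns its flow equations into a recursion. Section \ref{S3} contains the induction. Rotation and translation invariance are deduced in sections \ref{S4} and \ref{S5}. Our Theorems 1, 2 and 3 imply the theorems of \cite{BK} with the same numbers. Only the definition of the model and its flow equations are taken from the literature.

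\section{The flow equations}\label{S2}

\subsection{$\phi^4$ theory on the lattice}

Fix a mass $m>0$ and a real coupling $f$. The lattice $a_0\mathbb{Z}^4$ has Brillouin zone $\cB_{a_0}=\,]-\pi/a_0,\pi/a_0[^4$. For $a_0\le a\le\infty$ and $p\in\RR^4$ the regularized propagator is
\[
C^{a_0,a}(p)=\frac{e^{-a_0^2(\hat p^2+m^2)}-e^{-a^2(\hat p^2+m^2)}}{\hat p^2+m^2},
\qquad \hat p_\mu=\frac{2}{a_0}\sin\frac{a_0p_\mu}{2}.
\]
We use $\Lambda=1/a$ as flow parameter and write
\[
\dot C(p):=\partial_\Lambda C^{a_0,a}(p)=-2a^3e^{-a^2(\hat p^2+m^2)},
\]
with $\dot C=0$ at $\Lambda=0$. The bare interaction is
\begin{equation}\label{bare}
L^{a_0,a_0}(\phi)=a_0^4\sum_{x\in a_0\mathbb{Z}^4}
\Bigl\{\Bigl(\frac{f}{4!}+c\Bigr)\phi^4+d\,\phi^2+b\sum_{\mu}(\nabla_\mu\phi)^2\Bigr\},
\end{equation}
where $\nabla_\mu$ is the forward difference quotient. The counterterms $b,c,d$ are formal series in $\hbar$ without constant term, and depend on $a_0$. Up to a field independent constant, the effective action is
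\[
L^{a_0,a}(\phi)=-\hbar\log\int d\mu(\Phi)\,e^{-L^{a_0,a_0}(\phi+\Phi)/\hbar},
\]
with $\mu$ the Gaussian measure of covariance $\hbar C^{a_0,a}$. Its $n$-th derivative at $\phi=0$ in momentum space, at order $\hbar^l$ and with the momentum conserving delta function removed, is the connected amputated Schwinger function $\cL^{a_0,a}_{l,n}(p_1,\dots,p_n)$.

These functions vanish for odd $n$, so $n\ge2$ is even from now on. Also $\cL_{0,2}=0$, since no tree with quartic vertices has two legs. They are $2\pi/a_0$-periodic in each momentum component and are defined for $\sum p_i\equiv0$ modulo $2\pi/a_0$. As usual we regard them as functions of the independent momenta
\[
p=(p_1,\dots,p_{n-1})\in\RR^{4(n-1)},\qquad p_n:=-p_1-\dots-p_{n-1},
\]
and $\partial^w$ denotes a derivative in $p$ with multi-index $w$. We do not restrict $p$ to the Brillouin zone. By periodicity, the configurations whose total momentum is a nonzero reciprocal lattice vector are included.

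The flow equations \cite{Pol,Mu,BK} read $\partial_\Lambda\cL_{l,n}=R_{l,n}$, where
\begin{equation}\label{FE}
\begin{split}
R_{l,n}(p)={}&\frac12\int_{\cB_{a_0}}\frac{d^4k}{(2\pi)^4}\,\dot C(k)\,
\cL_{l-1,n+2}(k,-k,p_1,\dots,p_n)\\
&-\frac12\sum_{l_1+l_2=l}\ \sum_{I}
\cL_{l_1,|I|+1}(p_I,-q_I)\,\dot C(q_I)\,\cL_{l_2,n-|I|+1}(p_{I^c},q_I).
\end{split}
\end{equation}
Here $I$ runs over the subsets of $\{1,\dots,n\}$ of odd size, $p_I=(p_i)_{i\in I}$, $q_I=\sum_{i\in I}p_i$, and $\cL_{-1,n+2}=0$. Because $\cL_{0,2}=0$, the right hand side involves only functions whose indices precede $(l,n)$ in lexicographic order. Thus the flow equations and the initial values given by (\ref{bare}) determine all $\cL_{l,n}$, as smooth functions of $p$. The counterterms are fixed by the renormalization conditions
\begin{equation}\label{RC}
\cL_{l,4}^{a_0,\infty}(0)=f\delta_{l,0},\qquad
\cL_{l,2}^{a_0,\infty}(0)=0,\qquad
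\partial_{p^2}\cL_{l,2}^{a_0,\infty}(0)=0,
\end{equation}
where $\partial_{p^2}F(0):=\frac18\Delta F(0)$.

\subsection{The integrated equations}

For a smooth function $F$ on $\RR^{4(n-1)}$ put
\[
(TF)(p)=\begin{cases}
F(0)+\hat p^2\,\partial_{p^2}F(0),& n=2,\\
F(0),& n=4,\\
0,& n\ge6.
\end{cases}
\]
Since $\hat p^2=p^2+O(|p|^4)$, the map $T$ is a projection. It does not depend on $\Lambda$, and its range is spanned by the $n$-point vertices occurring in (\ref{bare}). So (\ref{bare}) says that $(1-T)\cL_{l,n}=0$ at $\Lambda=1/a_0$, while (\ref{RC}) says that $T\cL_{l,n}=f\delta_{l,0}\delta_{n,4}$ at $\Lambda=0$. The unique solution of $\partial_\Lambda\cL_{l,n}=R_{l,n}$ with these boundary values is
\begin{equation}\label{rec}
\begin{gathered}
\cL_{l,n}=f\delta_{l,0}\delta_{n,4}+JR_{l,n},\\
(JR)(\Lambda):=\int_0^\Lambda TR(\lambda)\,d\lambda-\int_\Lambda^{1/a_0}(1-T)R(\lambda)\,d\lambda .
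\end{gathered}
\end{equation}
The counterterms can be read off at $\Lambda=1/a_0$. We will not need them again.

We use the recursion (\ref{FE}), (\ref{rec}) also at $a_0=0$, with
\[
\hat p=p,\qquad \cB_0=\RR^4,\qquad 1/a_0=\infty .
\]
This defines $\cL^{0,a}_{l,n}$. The convergence of the integrals is part of Theorem \ref{T1}.

Let $\Gamma_{a_0}$ be the group of signed permutations of the four coordinates if $a_0>0$, and let $\Gamma_0=O(4)$. Write $Op=(Op_1,\dots,Op_{n-1})$. We call a function $F(a_0,\Lambda,p)$ \emph{invariant} if
\[
F(a_0,\Lambda,Op)=F(a_0,\Lambda,p)\qquad\text{for all }O\in\Gamma_{a_0}.
\]
The functions $\hat p^2$ and $\dot C$ are invariant, and $\Gamma_{a_0}$ maps $\cB_{a_0}$ onto itself.

\section{Renormalization of the lattice theory}\label{S3}

As in \cite{BK} we take $a_0$ no larger than $1/m$. The parameters range over
\begin{equation}\label{range}
0\le a_0\le 1/m,\qquad 0\le\Lambda<\infty,\qquad a_0\Lambda\le1,
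\end{equation}
and derivatives at the edge of this set are one-sided. We put
\[
\kappa=\Lambda+m,\qquad W=W(\Lambda,p)=1+\log\frac{\kappa}{m}+\frac{|p|}{\kappa},
\]
and note that $a_0\kappa\le2$. The letters $K,N$ denote constants which may change from line to line. They may depend on $l,n,w,f$, but never on $a_0,\Lambda,p,m$.

We say that $F(a_0,\Lambda,p)$ has \emph{degree} $\omega$ if, for every $w$, the derivative $\partial^wF$ exists and is jointly continuous, $\partial_{a_0}\partial^wF$ exists and is jointly continuous where $a_0>0$, and
\begin{equation}\label{deg}
|\partial_{a_0}^j\partial^wF|\le K\kappa^{\omega+j-|w|}\,W^N,\qquad j=0,1 .
\end{equation}
Functions of degree $\omega$ form a vector space. By the Leibniz rule, degrees add under multiplication. A derivative $\partial^w$ lowers the degree by $|w|$. A fixed linear substitution of the momenta, for instance $p\mapsto0$, preserves it. It remains to see what the integrals over $k$ and $\lambda$ do to the degree.

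\subsection{Propagator bounds}

\begin{lemma}\label{L1}
\emph{(a)} The function $\hat p^2$ has degree $2$, and $\dot C$ has degree $-3$.\\
\emph{(b)} If $F(k,p)$ has degree $\omega$, then $\int_{\cB_{a_0}}\dot C(k)F(k,p)\,d^4k$ has degree $\omega+1$.
\end{lemma}

\begin{proof}
(a) For all $a_0\ge0$ we have
\[
\hat p^2=\sum_\mu p_\mu^2\,h(a_0p_\mu),\qquad h(x)=2\int_0^1(1-t)\cos(tx)\,dt .
\]
The function $h$ and all its derivatives are bounded. Since $a_0\le2/\kappa$ and $|p_\mu|\le\kappa W$, it follows that $h(a_0p_\mu)$ has degree $0$ and $p_\mu$ has degree $1$. So $\hat p^2$ has degree $2$.

By the chain rule, $\partial_{a_0}^j\partial^w\dot C$ equals $\dot C$ times a finite sum of products, in each of which the derivatives are distributed over $r\le j+|w|$ factors $-a^2\hat p^2$. Such a product is bounded by $K(a\kappa)^{2r}\kappa^{j-|w|}W^N$. From $a\kappa=1+am$ we get $a^3(a\kappa)^{2r}e^{-a^2m^2}\le K\kappa^{-3}$ and $a\ge1/\kappa$. Hence
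\begin{equation}\label{prop}
|\partial_{a_0}^j\partial^w\dot C(p)|\le K\kappa^{-3+j-|w|}\,W^N e^{-\hat p^2/\kappa^2}.
\end{equation}
The factor $e^{-a^2m^2}$ also makes these derivatives continuous at $\Lambda=0$.

(b) On the closure of $\cB_{a_0}$ we have $\hat k^2\ge4k^2/\pi^2\ge k^2/3$. Part of the Gaussian in (\ref{prop}) absorbs all powers of $|k|/\kappa$, so that there, with $W=W(\Lambda,p)$,
\[
\bigl|\partial_{a_0}^j\partial_p^w\bigl(\dot C(k)F(k,p)\bigr)\bigr|
\le K\kappa^{\omega-3+j-|w|}\,W^Ne^{-k^2/(4\kappa^2)} .
\]
Integration over $k$ supplies the required factor $\kappa^4$. Dominated convergence gives continuity, for $j=0$ also at $a_0=0$.

For $j=1$ there is in addition a boundary term. The faces of $\cB_{a_0}$ move with speed $\pi/a_0^2$, have total area $8(2\pi/a_0)^3$, and lie in $|k|\ge\pi/a_0$. This term is therefore continuous for $a_0>0$ and at most
\[
K\kappa^{\omega-3-|w|}\,W^N a_0^{-5}e^{-1/(a_0\kappa)^2}\le K\kappa^{\omega+2-|w|}\,W^N,
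\]
because $x^5e^{-x^2}$ is bounded. This is the bound (\ref{deg}) for degree $\omega+1$ and $j=1$.
\end{proof}

\subsection{Integration over the flow parameter}

\begin{lemma}\label{L2}
Let $R$ be a function of $p\in\RR^{4(n-1)}$ and the parameters \emph{(\ref{range})}. If $R$ is invariant and has degree $3-n$, then $JR$ is invariant and has degree $4-n$.
\end{lemma}

\begin{proof}
Both integrands in (\ref{rec}) are invariant, so only the degree has to be checked.

\emph{The relevant part.} The function $TR$ is a sum of at most two terms $\rho(a_0,\lambda)M$. Here $M$ is $1$ or $\hat p^2$ and has degree $\nu\le4-n$, while $\rho$ is independent of $p$ and has degree $3-n-\nu\ge-1$. For $\alpha\ge-1$,
\begin{equation}\label{low}
\int_0^\Lambda(\lambda+m)^\alpha\,W(\lambda,0)^N\,d\lambda\le\kappa^{\alpha+1}\,W(\Lambda,0)^N\log\frac\kappa m .
\end{equation}
Taking $\alpha=3-n-\nu+j$ shows that $\int_0^\Lambda\rho\,d\lambda$ has degree $4-n-\nu$. Thus $\int_0^\Lambda TR\,d\lambda$ has degree $4-n$.

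\emph{The irrelevant part.} The function $G=(1-T)R$ has degree $3-n$, since $R$ and $TR$ do. Moreover
\begin{equation}\label{vanish}
\partial^wG\big|_{p=0}=0\qquad\text{if } n+|w|<6 .
\end{equation}
For $n=4$ this holds because $R$ is even in $p$. For $n=2$, invariance under signed permutations gives $R(p)=R(0)+p^2\,\partial_{p^2}R(0)+O(|p|^4)$, and $TR$ has the same expansion.

Let $\lambda\ge\Lambda$ and write $\lambda+m=s\kappa$, so that $s\ge1$. With $\kappa$ and $W$ still taken at $\Lambda$, we claim that
\begin{equation}\label{gain}
|\partial_{a_0}^j\partial^wG(\lambda,p)|\le K\kappa^{3-n+j-|w|}\,W^N\,s^{j-3}(1+\log s)^N,\qquad j=0,1.
\end{equation}
Note that $W(\lambda,tp)\le(1+\log s)W$ for $0\le t\le1$. If $n+|w|\ge6$, the claim follows from (\ref{deg}) at scale $\lambda$, because $s^{3-n-|w|}\le s^{-3}$. Otherwise let $r=6-n-|w|>0$. By (\ref{vanish}), Taylor's formula reads
\[
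\partial^wG(\lambda,p)=\sum_{|v|=r}\frac{r}{v!}\,p^v\int_0^1(1-t)^{r-1}(\partial^{w+v}G)(\lambda,tp)\,dt .
\]
Apply $\partial^j_{a_0}$. Since $|w+v|=6-n$, the integrand is then at most $K(s\kappa)^{j-3}W^N(1+\log s)^N$. Together with $|p^v|\le(\kappa W)^r$ this proves (\ref{gain}).

Now $d\lambda=\kappa\,ds$, and $\int_1^\infty s^{j-3}(1+\log s)^N ds$ is finite for $j=1$ as well as for $j=0$. The integral of (\ref{gain}) over $\Lambda\le\lambda\le1/a_0$ is therefore at most $K\kappa^{4-n+j-|w|}W^N$. Dominated convergence gives continuity, for $j=0$ also at $a_0=0$.

For $j=1$ there is in addition the boundary term $a_0^{-2}\,\partial^wG(1/a_0,p)$, which is continuous for $a_0>0$. At $\lambda=1/a_0$ we have $a_0^{-2}\le(s\kappa)^2$. By (\ref{gain}) with $j=0$, this term is at most
\[
K\kappa^{5-n-|w|}\,W^N s^{-1}(1+\log s)^N\le K\kappa^{5-n-|w|}\,W^N .
\]
So $\int_\Lambda^{1/a_0}G\,d\lambda$ has degree $4-n$.
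\end{proof}

\subsection{Renormalizability}

\begin{theorem}\label{T1}
For all $l$ and $n$, the function $\cL_{l,n}$ is well defined on the range \emph{(\ref{range})}, is invariant, and has degree $4-n$. In particular, for all $w$ and all $p\in\RR^{4(n-1)}$,
\begin{equation}\label{main}
|\partial_{a_0}^j\partial^w\cL^{a_0,a}_{l,n}(p)|\le K\Bigl(\frac1a+m\Bigr)^{4-n+j-|w|}W^N,\qquad j=0,1 .
\end{equation}
\end{theorem}

\begin{proof}
We use lexicographic induction on $(l,n)$, starting from $\cL_{0,2}=0$. By the induction hypothesis and Lemma \ref{L1}, the first term of (\ref{FE}) has degree $4-(n+2)+1=3-n$, and each of the others has degree
\[
(3-|I|)-3+(3-n+|I|)=3-n .
\]
All terms are invariant; in the first one substitute $k\mapsto Ok$. Lemma \ref{L2} and (\ref{rec}) give the assertion for $\cL_{l,n}$.
\end{proof}

\noindent\emph{Remarks.} (i) With polynomials $\cP_1,\cP_2$ having nonnegative coefficients,
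\begin{equation}\label{poly}
KW^N\le\cP_1\Bigl(\log\frac{1+am}{am}\Bigr)\,\cP_2\Bigl(\Bigl\{\frac{a|p_i|}{1+am}\Bigr\}\Bigr),
\end{equation}
and the right hand side only grows if $a$ is replaced by $a_0$ in the logarithm. So the case $j=0$ of (\ref{main}) is the boundedness statement of \cite[Theorem 1]{BK}. The case $j=1$ implies its convergence statement, since $\partial_{1/a_0}=-a_0^2\,\partial_{a_0}$ and $a_0^2\le4(1/a_0+m)^{-2}$. Logarithms are created only in (\ref{low}). For $l=0$ we have $TR_{0,n}=0$, so the same proof works with $W=1+|p|/\kappa$, and $\cP_1=1$.

(ii) The right hand side of (\ref{main}) does not depend on $a_0$, and $\partial^w\cL_{l,n}$ is continuous at $a_0=0$. The mean value theorem on $[0,a_0]$ gives
\begin{equation}\label{lip}
\bigl|\partial^w\cL^{a_0,a}_{l,n}(p)-\partial^w\cL^{0,a}_{l,n}(p)\bigr|\le K\,a_0\,\kappa^{5-n-|w|}\,W^N .
\end{equation}
By joint continuity, $\cL^{a_0,a}_{l,n}\to\cL^{0,\infty}_{l,n}$ locally uniformly in $p$, with all derivatives, as $a_0\to0$ and $a\to\infty$ in any manner. Thus $\cL^{0,\infty}_{l,n}$ is the continuum limit.

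\section{Restoration of $O(4)$ symmetry}\label{S4}

For $O\in O(4)$, the function $p\mapsto\cL^{a_0,a}_{l,n}(Op)$ is the $n$-point function of the same model on the rotated lattice $O^{-1}(a_0\mathbb{Z}^4)$. The violation of rotation symmetry is measured by
\[
\cD^{a_0,a}_{l,n}(p):=\cL^{a_0,a}_{l,n}(p)-\cL^{a_0,a}_{l,n}(Op).
\]
The second term is the function written $\cL^{a_0,a,O}_{l,n}(Op_1,\dots,Op_n)$ in \cite{BK}. Indeed, substituting $Ok$ for $k$ in (\ref{FE}) shows that it solves the flow equations with propagator $C^{a_0,a}(Ok)$ and unchanged counterterms, the loop momentum running over a period cell of that propagator.\footnote{In \cite{BK} the domain of this loop integral is printed as $k\in\cB_{a_0}$. It has to be read as a period cell, such as $O^{-1}\cB_{a_0}$. Otherwise $\cD^{a_0,\infty}_{1,2}$ would equal $\frac f2(2\pi)^{-4}\bigl(\int_{\cB_{a_0}}-\int_{O\cB_{a_0}}\bigr)C^{a_0,\infty}$. For the rotation by $\pi/4$ in the $(1,2)$-plane this grows like $a_0^{-2}$, because $\cos a_0k_1+\cos a_0k_2$ lies below $-1-\cos(\sqrt2\pi)$ on $\cB_{a_0}\setminus O\cB_{a_0}$ and above it on $O\cB_{a_0}\setminus\cB_{a_0}$.}

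\begin{theorem}\label{T2}
For all $l,n,w$, all $O\in O(4)$ and $p\in\RR^{4(n-1)}$, and for $0<a_0\le1/m$, $a_0\le a\le\infty$,
\[
\bigl|\partial^w\cD^{a_0,a}_{l,n}(p)\bigr|\le a_0\Bigl(\frac1a+m\Bigr)^{5-n-|w|}
\cP_1\Bigl(\log\frac{1+am}{am}\Bigr)\,\cP_2\Bigl(\Bigl\{\frac{a|p_i|}{1+am}\Bigr\}\Bigr).
\]
The polynomials $\cP_1,\cP_2$ have nonnegative coefficients and depend only on $l,n,w$ and $f$.
\end{theorem}

\noindent The bound of \cite[Theorem 2]{BK} has the larger argument $\log\frac{1+a_0m}{a_0m}$ in $\cP_1$, and therefore follows.

\begin{proof}
Put $E=\cL^{a_0,a}_{l,n}-\cL^{0,a}_{l,n}$. By Theorem \ref{T1}, $\cL^{0,a}_{l,n}$ is invariant under $\Gamma_0=O(4)$. Hence
\[
\cD^{a_0,a}_{l,n}(p)=E(p)-E(Op).
\]
The derivative $\partial^w[E(Op)]$ is a sum of $4^{|w|}$ derivatives of $E$ of order $|w|$ at $Op$, with coefficients of modulus at most $1$. Since $|Op|=|p|$, the claim follows from (\ref{lip}) and (\ref{poly}).
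\end{proof}

\section{Translation invariance}\label{S5}

Let $u\in\mathcal{S}(\RR^{4n})$ and let $\tilde u$ be its inverse Fourier transform. Following \cite{BK}, the position space $n$-point function is defined by
\begin{equation}\label{pair}
\langle\cL^{a_0,a}_{l,n},u\rangle=\int_{\cB_{a_0}^n}\prod_{i=1}^n\frac{d^4p_i}{(2\pi)^4}
\sum_{z\in\mathbb{Z}^4}\delta^{(4)}\Bigl(\sum_{i=1}^np_i-\frac{2\pi z}{a_0}\Bigr)\,
\cL^{a_0,a}_{l,n}(p)\,\tilde u(p_1,\dots,p_n).
\end{equation}
For $a_0=0$ the sum over $z$ is replaced by $\delta^{(4)}(\sum p_i)$.

\begin{theorem}\label{T3}
For every $u\in\mathcal{S}(\RR^{4n})$,
\[
\langle\cL^{a_0,a}_{l,n},u\rangle\longrightarrow\langle\cL^{0,\infty}_{l,n},u\rangle
\qquad\text{as } a_0\to0,\ a\to\infty .
\]
The limit is a tempered distribution invariant under translations and under $O(4)$.
\end{theorem}

\begin{proof}
For almost every $p$, exactly one point $q=q(a_0,p)$ of $\cB_{a_0}$ is congruent to $-p_1-\dots-p_{n-1}$ modulo $2\pi/a_0$. So (\ref{pair}) equals
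\[
(2\pi)^{-4n}\int_{\cB_{a_0}^{n-1}}\cL^{a_0,a}_{l,n}(p)\,\tilde u(p,q)\,dp .
\]
For fixed $p$ and small $a_0$ we have $p\in\cB_{a_0}^{n-1}$ and $q=-p_1-\dots-p_{n-1}$. The integrand thus converges pointwise, by Remark (ii). For $a\ge1/m$, (\ref{main}) bounds it by the integrable function
\[
Km^{4-n}(1+|p|/m)^N\sup_{q\in\RR^4}|\tilde u(p,q)| .
\]
Dominated convergence gives the limit. The integral of this majorant is bounded by a Schwartz seminorm of $u$, so the limit is tempered.

Translating all arguments of $u$ by $y\in\RR^4$ multiplies $\tilde u$ by $e^{\pm iy\cdot\sum p_i}$, which equals $1$ on the support of $\delta^{(4)}(\sum p_i)$. Rotating them rotates the arguments of $\tilde u$, and $\cL^{0,\infty}_{l,n}$ is $O(4)$ invariant by Theorem \ref{T1}.
\end{proof}

\section*{Concluding remarks}

The hypercubic symmetry enters the estimates at one place, namely (\ref{vanish}). It excludes anisotropic terms of dimension at most four, which the counterterms in (\ref{bare}) could not absorb. It also excludes terms of dimension five, and this is why (\ref{gain}) stays integrable after one derivative in $a_0$.

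We have not sought the best rate of convergence. Symanzik's analysis \cite{Sy} predicts corrections of order $a_0^2$ up to logarithms. This agrees with the form of (\ref{gain}), whose integral over $s$ would diverge logarithmically at $j=2$.

\end{document}
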